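\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Zbb{\mathbb{Z}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Hbb{\mathbb{H}}
\newcommand\Pbb{\mathbb{P}}
\newcommand\Hcal{\mathcal{H}}
\newcommand\xbf{\mathbf{x}}
\newcommand\ybf{\mathbf{y}}
\newcommand\ubf{\mathbf{u}}
\newcommand\mbf{\mathbf{m}}
\newcommand\Abf{\mathbf{A}}
\newcommand\Gbf{\mathbf{G}}
\newcommand\PCA{\mathbf{\Sigma}^1_2}
\newcommand\PH{\mathrm{PH}}
\newcommand\Gen{\mathrm{Gen}}
\newcommand\Coll{\mathrm{Coll}}
\newcommand\bb[1]{^{[\![#1]\!]}}
\newcommand\res{{\restriction}}
\newcommand\trl{\vartriangleleft}
\renewcommand\emptyset{\varnothing}

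\begin{document}

\title{Definable higher derived limits without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{additivity, Baire property, coherent family, derived limit, determinacy, Hechler forcing, partition hypothesis, Solovay model, universally Baire}

\begin{abstract}
Bannister, Bergfalk, Moore, and Todorcevic proved, under a large cardinal hypothesis $(\dagger)$, that their partition hypotheses hold for measurable partitions with $\PCA$ witnesses, and deduced that definable $n$-coherent families are trivial.
We remove the hypothesis and make the witnesses continuous.
We show that the partition hypotheses follow from determinacy and hold in Solovay's model, and that their extension to $\PCA$ partitions, with Borel witnesses, is equivalent both to $(\dagger)$ and to the inaccessibility of $\omega_1$ to reals.
For derived limits the ordinary Baire property suffices: every $n$-coherent family with this property has a trivialization of the same complexity, and if all sets of reals have this property then ${\lim}^n$ is additive for $\Omega$-systems.
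\end{abstract}

\maketitle

\section{Introduction}

Set theory entered the study of strong homology when Marde\v{s}i\'c and Prasolov \cite{MP} showed that its additivity requires the derived limits of a certain inverse system $\Abf$ to vanish.
This system is indexed by the set $\Omega$ of increasing functions from $\omega$ to $\omega$, and for $n>0$ the group ${\lim}^n\Abf$ vanishes exactly when all \emph{$n$-coherent families} are \emph{trivial}.
The case $n=1$ is independent of ZFC \cite{MP,DSV}.
Simultaneous vanishing was shown to be consistent in \cite{BLH,BHL}, and the more general additivity of ${\lim}^n$ for \emph{$\Omega$-systems} in \cite{BBM,Ban}.

The known counterexamples all use the Axiom of Choice, and Todorcevic \cite{To98} proved that no analytic $1$-coherent family is a counterexample.
Bannister, Bergfalk, Moore, and Todorcevic \cite{BBMT} extended this to higher dimensions, at a cost.
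They introduced partition hypotheses $\PH_n$ which imply additivity, together with a notion of \emph{$\Hcal_n$-measurability} for sets of $n$-tuples.
Their main theorem \cite[Theorem 5.1]{BBMT} gives $\PCA$ witnesses to the partition hypotheses for $\Hcal_n$-measurable partitions, assuming the statement $(\dagger)$ that all $\PCA$-sets are $\Hcal_n$-measurable for all $n$.
They derive $(\dagger)$ from the existence of sharps for reals.
Under $(\dagger)$ it follows that analytic $n$-coherent families have $\PCA$ trivializations, and under a supercompact cardinal that ${\lim}^n\Abf=0$ in $L(\Rbb)$.
Later work has settled several of their questions about partition hypotheses on cardinals and other directed sets \cite{EH,Li}, but we know of no improvement of these descriptive results.

Here we remove the large cardinals where they are unnecessary and determine their strength where they are not.
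We prove the following.
\begin{enumerate}
\item \label{i1} Without $(\dagger)$, every $\Hcal_n$-measurable partition has a \emph{continuous} witness. In ZFC this applies to all universally Baire partitions (Theorem \ref{main} and Corollary \ref{cor:UB}).
\item \label{i2} All sets are $\Hcal_n$-measurable, and hence $\PH_n$ holds for all $n$, both in Solovay's model and under the Axiom of Determinacy (Corollary \ref{cor:Solovay} and Theorem \ref{AD}).
\item \label{i3} The hypothesis $(\dagger)$ holds if and only if $\omega_1^{L[r]}<\omega_1$ for all reals $r$, and if and only if every partition of $\Omega^2$ into a $\PCA$-set and its complement has a Borel witness (Theorem \ref{strength}).
Thus (\ref{i1}) does not extend to $\PCA$-sets in ZFC, and the inaccessible cardinal behind Solovay's model is needed to obtain continuous witnesses for all partitions.
\item \label{i4} Every $n$-coherent family with the ordinary Baire property is trivial, with no loss of complexity. For example, a family of Baire class $\alpha$ has a trivialization of Baire class $\alpha$ (Corollary \ref{cor:coherent}).
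The corresponding statement holds for all $\Omega$-systems of countable groups (Theorem \ref{cocycle}).
\item \label{i5} If all sets of reals have the Baire property, then ${\lim}^n$ is additive for all $\Omega$-systems. In particular, additivity follows from determinacy, and it can hold in $L(\Rbb)$ with no inaccessible cardinal in $L$ (Corollary \ref{cor:BP}).
\end{enumerate}
These results answer Questions 9.1, 9.2, 9.3, 9.9, and 9.10 of \cite{BBMT}.
They also provide and compute the measurable derived limits requested in Question 9.12 (Corollary \ref{cor:Gamma}).

Items (\ref{i4}) and (\ref{i5}) do not go through $\PH_n$.
The Baire property says nothing about the partitions occurring there, since the eventually increasing pairs form a meager set.
Instead we replace the witness to $\PH_n$ by two generic functions which take turns at being large.
This is enough because the algebra can be done one coordinate at a time.

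\subsection*{Organization of this paper}
Section \ref{Sect:prelim} fixes notation.
Section \ref{Sect:generic} characterizes $\Hcal_n$-measurability by forcing over countable models, and Section \ref{Sect:PH} uses this to build continuous witnesses.
Section \ref{Sect:AD} treats determinacy, and Section \ref{Sect:strength} the strength of $(\dagger)$.
Section \ref{Sect:lim}, on derived limits, uses no forcing and can be read directly after Section \ref{Sect:prelim}.
We end with two questions.

\section{Notation and preliminaries}
\label{Sect:prelim}

Unless a stronger theory is indicated, we work in ZF together with countable choice for sets of reals.
This much choice follows from the Axiom of Determinacy (AD), and it suffices for the basic theory of Borel sets and Baire category, including the Kuratowski--Ulam theorem.
Our general references are \cite{Kan,Kec}.
The definitions in this section are from \cite{BBMT}.

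Let $\Omega$ and $\Sigma$ be the sets of infinite and of finite strictly increasing sequences in $\omega$, and let $[s]=\{x\in\Omega\mid s\subseteq x\}$.
Topological terms refer to the usual Polish topology unless we say otherwise.
We write $\vee$ and $\wedge$ for pointwise maximum and minimum, $x\leq^k y$ if $x(i)\leq y(i)$ for all $i\geq k$, and $x\leq^* y$ if this holds for some $k$; the order $\leq^0$ is written $\leq$.
The set of $\leq^*$-increasing $n$-tuples is $\Omega^{[n]}$, and $\Omega^{\leq n}$ is the disjoint union of $\Omega^1,\dots,\Omega^n$.
We write $\ybf\trl\xbf$ if $\ybf$ is a nonempty proper subsequence of $\xbf$, and $\xbf^l$ for $\xbf$ with the entry $x_l$ deleted.
A \emph{flag} of length $n$ is a sequence $\sigma_1\trl\dots\trl\sigma_n$ with $\sigma_l\in\Omega^l$, and $\Omega\bb{n}$ is the space of these flags.

\begin{defn}
A function $F:\Omega^{\leq n}\to\Omega$ is \emph{$n$-cofinal} if $x\leq^*F(x)$ for $x\in\Omega$ and $F(\ybf)\leq^*F(\xbf)$ for $\ybf\trl\xbf$.
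For a flag $\sigma$ put $F^*(\sigma)=(F(\sigma_1),\dots,F(\sigma_n))$.
A \emph{witness} for $c:\Omega^n\to\omega$ is an $n$-cofinal $F$ with $c\circ F^*$ constant.
The hypothesis $\PH_n$ states that every $c:\Omega^{n+1}\to\omega$ has a witness.
\end{defn}

A condition in Hechler forcing $\Hbb$ is a pair $p=(s_p,x_p)\in\Sigma\times\Omega$ with $s_p\subseteq x_p$, and $q\leq p$ means that $s_q\supseteq s_p$ and $x_q\geq x_p$.
The sets $N_p=\{y\in[s_p]\mid y\geq x_p\}$ generate a Baire topology $\tau$ on $\Omega$.
Let $\Hcal$ consist of the Borel sets $N_p\setminus E$ with $E$ $\tau$-meager; the \emph{stem} of such a set is $s_p$.

\begin{defn}
Let $\Hcal_0=\{\Omega^{[0]}\}$.
A Borel set $Z\subseteq\Omega^{[n+1]}$ is in $\Hcal_{n+1}$ if its projection $Y$ to the first $n$ coordinates is in $\Hcal_n$ and the sections $Z_\xbf$, for $\xbf\in Y$, are members of $\Hcal$ with a common stem $s$.
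The stem of $Z$ is the stem of $Y$ followed by $s$.

A set $X\subseteq\Omega^{[n]}$ is \emph{$\Hcal_n$-nowhere dense} if each member of $\Hcal_n$ contains a member of $\Hcal_n$ disjoint from $X$.
It is \emph{$\Hcal_n$-meager} if it is a countable union of such sets, and \emph{$\Hcal_n$-measurable} if it differs from a Borel set by an $\Hcal_n$-meager set.
\end{defn}

Since $\tau$ is Baire and $N_{(s,x)}\cap N_{(s,y)}=N_{(s,x\vee y)}$, induction on $n$ gives the following (see the proof of \cite[Lemma 4.13]{BBMT}).

\begin{lem}\label{stems}
Members of $\Hcal_n$ are nonempty. If two of them have the same stem, then their intersection is in $\Hcal_n$.
\end{lem}

We use universally Baire sets, in ZFC, through the following consequence of the characterization in \cite{FMW}.
If $X$ is universally Baire and $\Pbb$ is a poset, then there are trees $T$ and $U$ projecting to $X$ and to its complement such that $\Pbb$ forces their projections to cover the space.

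For a pointclass $\Gamma$, a function is \emph{$\Gamma$-measurable} if preimages of open sets are in $\Gamma$.
In \cite{BBMT} a function is called universally Baire if its graph is.
The two notions agree for functions into $\omega$, and they agree for all functions under the large cardinal hypotheses of \cite[Theorem 2.3]{BBMT}.

\section{Generic tuples and \texorpdfstring{$\Hcal_n$}{Hn}-measurability}
\label{Sect:generic}

In \cite{BBMT}, the hypothesis $(\dagger)$ is used to replace uniformizing functions by Borel functions.
We avoid uniformization by using names in a countable model, as is common in idealized forcing \cite{Zap}.

By a \emph{model} we mean a countable transitive model of ZFC without Power Set (with Collection and the well-ordering principle) in which $\mathcal{P}(\omega)$ exists.
Every real $r$ belongs to a model, obtained by collapsing a countable elementary submodel of $L_\theta[r]$ for $\theta=\omega_2^{L[r]}$.
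Hechler extensions of models are models, and $\mathbf{\Pi}^1_1$ statements are absolute for models.
A real $y$ is \emph{Hechler generic} over $M$ if for each dense $D\subseteq\Hbb^M$ in $M$ there is a $q\in D$ with $y\in N_q$.

Let $\Pbb_n$ be the $n$-step iteration of Hechler forcing.
We use the dense set of conditions $p=((s_j,\dot h_j))_{j<n}$ in which $s_j\in\Sigma$ and $\dot h_j$ is a nice $\Pbb_j$-name for an element of $[s_j]$.
The \emph{stem} of $p$ is $(s_j)_{j<n}$.
Let $\Gen_n(M)$ be the set of $\xbf\in\Omega^n$ such that each $x_j$ is Hechler generic over $M[\xbf\res j]$.
Such an $\xbf$ lies in $\Omega^{[n]}$ and corresponds to an $M$-generic filter $G_\xbf\subseteq\Pbb_n^M$.
We write $\dot h[\xbf]$ for the value of a name under this filter, and for $p\in\Pbb_n^M$ we put
\[
[p]_M=\{\xbf\in\Gen_n(M)\mid p\in G_\xbf\}.
\]

The next lemma is a form of the well-known absoluteness of predensity for Hechler forcing; compare \cite{BD,JS} and the strongly dense sets of \cite{BBMT}.
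The function $b$ in it need not belong to $M$.

\begin{lem}\label{avoid}
Let $M$ be a model, let $D\in M$ be dense below $p$ in $\Hbb^M$, and let $b\in\omega^\omega$.
There is a $q\leq p$ in $D$ such that $s_q(i)\geq b(i)$ whenever $|s_p|\leq i<|s_q|$.
\end{lem}

\begin{proof}
The set $S=\{s_q\mid q\in D,\ q\leq p\}$ is in $M$, and the assertion that for every $b$ some member of $S$ is as required is $\mathbf{\Pi}^1_1$ in $S$.
It is true in $M$: first increase $x_p$ so that it dominates $b$ beyond $|s_p|$, and then extend into $D$.
Hence it is true.
\end{proof}

\begin{lem}\label{basic}
If $p\in\Pbb_n^M$, then $[p]_M$ is a member of $\Hcal_n$ with the same stem as $p$.
\end{lem}

\begin{proof}
First, the Hechler generic reals over any model $N$ form a $\tau$-comeager set.
Indeed, if $D\in N$ is dense and $(s,x)\in\Hbb$, then Lemma \ref{avoid} gives a $q\in D$ with $s_q\supseteq s$ and $s_q(i)\geq x(i)$ for $i<|s_q|$, and then $x\vee x_q\in N_q\cap N_{(s,x)}$.
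So $\bigcup_{q\in D}N_q$ is $\tau$-open and $\tau$-dense.

Now argue by induction on $n$.
For $\xbf\in\Gen_n(M)$, we have $(\xbf,y)\in\Gen_{n+1}(M)$ if and only if each dense subset of $\Pbb_{n+1}^M$ in $M$ has a member $(r,(t,\dot h))$ with $r\in G_\xbf$ and $y\in N_{(t,\dot h[\xbf])}$.
The maps $\xbf\mapsto\dot h[\xbf]$ are Borel by the induction hypothesis.
So $[p]_M$ is Borel for each $p=(r,(t,\dot h))$.
Its section over $\xbf\in[r]_M$ is $N_{(t,\dot h[\xbf])}$ minus a $\tau$-meager set, and its other sections are empty.
\end{proof}

\begin{defn}
A model $M$ \emph{decides} $X\subseteq\Omega^n$ if every member of $\Gen_n(M)$ lies in some $[p]_M$ which is either contained in $X$ or disjoint from $X$.
\end{defn}

By absoluteness and the forcing theorem, $M$ decides every analytic set with a code in $M$.
In particular, if such a set meets every $[p]_M$, then it contains $\Gen_n(M)$.

Given $X\subseteq\Omega^{[n]}$, choose one member of $\Hcal_n$ contained in $X$ for each stem for which there is one, and let $B(X)$ be the union of the chosen sets.
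This is a Borel subset of $X$.
By Lemma \ref{stems}, it meets every member of $\Hcal_n$ which is contained in $X$.

\begin{prop}\label{char}
Let $X\subseteq\Omega^{[n]}$.
\begin{enumerate}
\item $X$ is $\Hcal_n$-meager if and only if it is disjoint from $\Gen_n(M)$ for some model $M$. In this case $X$ is $\Hcal_n$-nowhere dense.
\item $X$ is $\Hcal_n$-measurable if and only if some model decides it.
\item If $X$ is $\Hcal_n$-measurable and not $\Hcal_n$-meager, then it contains some $[p]_M$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given $A\in\Hcal_n$ and a model $M$, take $p\in\Pbb_n^M$ with the same stem as $A$.
Then $A\cap[p]_M\in\Hcal_n$, so the complement of $\Gen_n(M)$ is $\Hcal_n$-nowhere dense.
Conversely, let $X=\bigcup_mX_m$ with each $X_m$ $\Hcal_n$-nowhere dense.
Each set $B_m=B(\Omega^{[n]}\setminus X_m)$ meets every member of $\Hcal_n$.
So $\Gen_n(M)\subseteq\bigcap_mB_m$ for \emph{every} model $M$ containing codes for the sets $B_m$, and then $\Gen_n(M)\cap X=\emptyset$.

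(2) If $M$ decides $X$, then $X\cap\Gen_n(M)$ is a countable union of sets $[p]_M$, and the rest of $X$ is $\Hcal_n$-meager.
Conversely, let $X$ differ from a Borel set $B$ by an $\Hcal_n$-meager set.
By the proof of (1), there is a model $M$ containing a code for $B$ such that $X$ and $B$ agree on $\Gen_n(M)$.
This model decides $X$.

(3) A model $M$ decides $X$ by (2), and $X$ meets $\Gen_n(M)$ by (1).
\end{proof}

\begin{prop}[ZFC]\label{ub}
Universally Baire subsets of $\Omega^{[n]}$ are $\Hcal_n$-measurable.
\end{prop}

\begin{proof}
Let $T$ and $U$ be trees for $X$ and the poset $\Pbb_n$ as in Section \ref{Sect:prelim}.
Collapse a countable elementary submodel of a large $H(\theta)$ containing them to a model $M$, with images $\bar T$ and $\bar U$.
If $\xbf\in\Gen_n(M)$, then some $p\in G_\xbf$ forces the generic tuple into the projection of $\bar T$, or forces it into that of $\bar U$.
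Since $\bar T$ and $\bar U$ embed in $T$ and $U$, the set $[p]_M$ is contained in $X$ or disjoint from it.
\end{proof}

\begin{lem}\label{inner}
Let $W$ be an inner model of ZFC such that $(2^{\mathfrak c})^W$ is countable.
Suppose that $X\subseteq\Omega^{[n]}$, that $a\in W$, and that for all tuples $\xbf$ which are $\Pbb_n^W$-generic over $W$, we have $\xbf\in X$ if and only if $W[\xbf]\models\varphi(a,\xbf)$.
Then $X$ is $\Hcal_n$-measurable.
\end{lem}

\begin{proof}
The set $M=H(\mathfrak c^+)^W$ is a model, and it contains all subsets of $\Pbb_n^W$ which are in $W$.
So the members of $\Gen_n(M)$ are generic over $W$, and $M$ decides $X$ by the forcing theorem for $W$.
\end{proof}

\section{The Partition Hypothesis for measurable partitions}
\label{Sect:PH}

We can now prove the main theorem of \cite{BBMT} without $(\dagger)$, and with a continuous function in place of a $\PCA$ one.

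\begin{thm}\label{main}
Let $n\geq1$, let $X\subseteq\Omega^{[n]}$ be $\Hcal_n$-measurable and not $\Hcal_n$-meager, and let $c:X\to\omega$ have $\Hcal_n$-measurable fibers.
There is a continuous $n$-cofinal $F:\Omega^{\leq n}\to\Omega$ such that $F^*$ maps into $X$ and $c\circ F^*$ is constant.
Moreover, for some $k$, the function $F$ is $n$-cofinal with respect to $\leq^k$.
\end{thm}

\begin{proof}
By Proposition \ref{char}, some fiber of $c$ contains a set $[p]_M$.
Write $p=((s_j,\dot h_j))_{j<n}$, let $k=\max_j|s_j|$, and fix an enumeration of $M$.
We define $F$ on $\Omega^l$ by recursion on $l=1,\dots,n$ so that:
\begin{enumerate}
\item[(a)] $F$ is continuous on $\Omega^l$, and $F(\xbf)$ is $\leq^k$-above each entry of $\xbf$ and each $F(\ybf)$ with $\ybf\trl\xbf$;
\item[(b)] $F^*(\sigma)\in[p\res l]_M$ for all $\sigma\in\Omega\bb{l}$;
\item[(c)] for each $q\in\Pbb_l^M$, the truth value of ``$q\in G_{F^*(\sigma)}$'' is a locally constant function of $\sigma\in\Omega\bb{l}$.
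\end{enumerate}
The theorem follows from (a) and (b).

Suppose that $F$ is defined on shorter tuples.
There are finitely many continuous maps $\sigma^a:\Omega^l\to\Omega\bb{l-1}$, one for each order of deleting coordinates, such that the flags of length $l$ are exactly the sequences $(\sigma^a(\xbf),\xbf)$.
(If $l=1$, there is one such map, and its value is the empty flag.)
List as $(a_m,D_m)$, for $m\in\omega$, all pairs consisting of an index $a$ and a dense subset of $\Pbb_l^M$ belonging to $M$.
Write a condition $q\in\Pbb_l^M$ as $(q^-,(t_q,\dot g_q))$.

Fix $\xbf\in\Omega^l$ and put $\ubf_a=F^*(\sigma^a(\xbf))$.
We will make $F(\xbf)$ generic over all the models $M[\ubf_a]$ at once.
Let $t_0=s_{l-1}$.
Let $b_0$ be the pointwise maximum of the entries of $\xbf$, the functions $F(\ybf)$ for $\ybf\trl\xbf$, and the functions $\dot h_{l-1}[\ubf_a]$.
Given $t_m$ and $b_m$, let $q_m$ be the first $q\in D_m$ such that
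\begin{equation}\label{choice}
q^-\in G_{\ubf_{a_m}},\qquad t_q\supseteq t_m,\qquad t_q(i)\geq b_m(i)\ \text{ for }|t_m|\leq i<|t_q|.
\end{equation}
Such a $q$ exists by Lemma \ref{avoid} applied to $M[\ubf_{a_m}]$, since the pairs $(t_q,\dot g_q[\ubf_{a_m}])$ with $q\in D_m$ and $q^-\in G_{\ubf_{a_m}}$ form a dense set of Hechler conditions in that model.
Put
\[
t_{m+1}=t_{q_m},\qquad b_{m+1}=b_m\vee\dot g_{q_m}[\ubf_{a_m}],\qquad F(\xbf)=\bigcup_mt_m.
\]
The lengths of the $t_m$ are unbounded by density, so $F(\xbf)\in\Omega$.
For every $m$, the function $F(\xbf)$ dominates $b_m$ from $|t_m|$ on.
This gives the inequalities in (a).
It also shows that $F(\xbf)$ lies in $N_{(s_{l-1},\dot h_{l-1}[\ubf_a])}$ for each $a$, and in $N_{(t_{q_m},\dot g_{q_m}[\ubf_{a_m}])}$ for each $m$.
Hence $(\ubf_a,F(\xbf))$ is generic over $M$, and its filter contains $p\res l$ as well as every $q_m$ with $a_m=a$.
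This proves (b).

We claim that each $q_m$ is a locally constant function of $\xbf$.
Assume this for the earlier indices.
Each value of a function $\dot g[\ubf_a]$, for a fixed name $\dot g$, is forced by a condition in $G_{\ubf_a}$, and so is locally constant by (c) for $l-1$.
Together with (a) for shorter tuples, this shows that each $b_m(i)$ is locally constant.
Thus the truth value of (\ref{choice}) is locally constant for each fixed $q$, and so is the first $q$ which satisfies it.
This proves the claim, and with it the continuity of $F$.

Finally, given $q\in\Pbb_l^M$ and $a$, choose $m$ such that $a_m=a$ and $D_m$ is the set of conditions which extend $q$ or are incompatible with it.
Then $q$ is in the filter of $(\ubf_a,F(\xbf))$ if and only if $q_m\leq q$, and this is locally constant in $\xbf$.
The flags $(\sigma^a(\xbf),\xbf)$ for a fixed $a$ form a closed set, and these finitely many closed sets cover $\Omega\bb{l}$.
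So (c) holds.
\end{proof}

Combining this with Proposition \ref{ub} gives the following.

\begin{cor}[ZFC]\label{cor:UB}
Every universally Baire $c:\Omega^n\to\omega$ has a continuous witness.
\end{cor}

The next corollary removes the measurable cardinal from \cite[Proposition 4.24]{BBMT}.

\begin{cor}[ZFC]\label{cor:Solovay}
Let $\kappa$ be inaccessible and let $G\subseteq\Coll(\omega,{<}\kappa)$ be generic.
In $V[G]$, every subset of $\Omega^{[n]}$ definable from a countable sequence of ordinals is $\Hcal_n$-measurable.
In the $L(\Rbb)$ of $V[G]$, every subset of $\Omega^{[n]}$ is $\Hcal_n$-measurable and every $c:\Omega^n\to\omega$ has a continuous witness.
\end{cor}

\begin{proof}
Let $X$ be definable from a countable sequence of ordinals $a$.
By Solovay's analysis of the collapse \cite{Sol} (see \cite[\S11]{Kan}), $\kappa=\omega_1^{V[G]}$ is inaccessible in $V[a]$, and there is a formula $\varphi$ such that $\xbf\in X$ if and only if $V[a][\xbf]\models\varphi(a,\xbf)$.
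Apply Lemma \ref{inner} with $W=V[a]$.
Whether a model decides a set $X\in L(\Rbb)$ is absolute to $L(\Rbb)$, so the second assertion follows from Proposition \ref{char} and Theorem \ref{main}.
\end{proof}

\section{The Partition Hypothesis under determinacy}
\label{Sect:AD}

The Banach--Mazur game for $\Hcal_n$ is played with Borel sets, so AD does not apply to it directly.
General regularity theorems for idealized forcings are known from $\mathrm{AD}_\Rbb$ or $\mathrm{AD}^+$ \cite{Ike}.
To use only AD, we design an integer game in which the side conditions are disclosed one value at a time.

Fix $n\geq1$ and $X\subseteq\Omega^{[n]}$.
Two players maintain a \emph{position} $(t_0,\dots,t_{n-1})\in\Sigma^n$.
For $j\leq n$ we define a \emph{$j$-move} by a player $P$ against the other player $Q$; it will change only $t_0,\dots,t_{j-1}$.
In a $0$-move nothing happens.
A $(j+1)$-move by $P$, begun when $t_j$ has length $l$, consists of rounds $m=0,1,\dots$.
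In round $m$:
\begin{itemize}
\item $P$ makes a $j$-move, and then $Q$ makes a $j$-move;
\item $Q$ names a number $b_m$;
\item $P$ either goes on to the next round, or ends the move by replacing $t_j$ with a proper extension $t\in\Sigma$ such that $|t|\leq l+m+1$ and $t(l+i)\geq b_i$ whenever $l+i<|t|$.
\end{itemize}
The game begins with player I choosing any position.
The players then alternate $n$-moves, starting with II.
If some move never ends, then exactly one move has infinitely many rounds.
In that case the player making this move \emph{defaults}, and loses.
Otherwise the positions converge to an \emph{outcome} $\xbf\in\Omega^n$, and I wins if and only if $\xbf\in X$.
All individual choices are from a countable set, so AD implies that the game is determined.

\begin{lem}\label{moves}
Let $M$ be a model, and suppose that a $j$-move is about to begin and that $q\in\Pbb_j^M$ has stem $(t_0,\dots,t_{j-1})$.
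\begin{enumerate}
\item[(A)] Let $D\in M$ be dense and open in $\Pbb_j^M$. The player making the move can ensure that either the opponent defaults, or the move ends and some $q'\leq q$ in $D$ has the new $(t_0,\dots,t_{j-1})$ as its stem.
\item[(B)] The other player can ensure the same, without the requirement that $q'\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements are trivial for $j=0$.
Assume them for $j$, and let $q=(r,(t_j,\dot h))\in\Pbb_{j+1}^M$ and $l=|t_j|$.
In both cases the player uses the induction hypothesis during the $j$-moves to keep strengthening $r$, so that its stem agrees with the position.
Let $r_m$ be the condition held after round $m$.
We may assume that the opponent does not default.
All choices are made using a fixed enumeration of $M$.

(B) In round $m$, the player $Q$ uses its own $j$-move to make $r_m$ decide $\dot h(l+m)$, and names the decided value as $b_m$.
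Suppose that $P$ ends the move in round $m$ with $t$.
Then $r_m$ forces that $\dot h(i)\leq t(i)$ for all $i<|t|$.
So $q'=(r_m,(t,\dot g))$ extends $q$, where $\dot g$ names the pointwise least element of $[t]$ which dominates $\dot h$ from $|t|$ on.

(A) Let $D'$ consist of the members of $D$ below $q$ whose last stem is longer than $l$.
In round $m$, the player $P$ uses its own $j$-move to put $r_m$ in the $m$th dense open subset of $\Pbb_j^M$ belonging to $M$.
It ends the move, with $t$, as soon as there is a condition $(r_m,(t,\dot g))\in D'$ for which $t$ is a legal choice.
Suppose that this never happens.
Then the $r_m$ generate an $M$-generic filter $G$ containing $r$.
Apply Lemma \ref{avoid} to $M[G]$, the condition $(t_j,\dot h[G])$, and the sequence of numbers named by $Q$.
This gives $(r',(t,\dot g))\in D'$ with $r'\in G$ and $t(l+i)\geq b_i$ whenever $l+i<|t|$.
For large $m$ we have $r_m\leq r'$ and $|t|\leq l+m+1$, so $P$ would have ended the move, a contradiction.
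\end{proof}

\begin{thm}[AD]\label{AD}
Every subset of $\Omega^{[n]}$ is $\Hcal_n$-measurable, and every $c:\Omega^n\to\omega$ has a continuous witness.
In particular, $\PH_n$ holds for all $n$.
\end{thm}

\begin{proof}
Fix a model $M$.
By Lemma \ref{moves}, either player can maintain a decreasing sequence of conditions in $\Pbb_n^M$ whose stems are the successive positions, meeting the $m$th dense open set during its $m$th $n$-move.
Thus II has a strategy ensuring that either I defaults or the outcome is in $\Gen_n(M)$.
Likewise, for each $p\in\Pbb_n^M$, player I has a strategy, beginning with the stem of $p$, which ensures that either II defaults or the outcome is in $[p]_M$.

Now take a winning strategy in the game for $X$.
The set $A$ of outcomes of plays which follow it, and in which nobody defaults, is analytic.
Let $M$ contain a code for $A$, so that $M$ decides $A$.
When the winning strategy is played against one of the strategies just described, nobody defaults.
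So if the winner is I, then $A\subseteq X$ and $A$ meets $\Gen_n(M)$, whence $X$ contains some $[p]_M$.
If the winner is II, then $A\cap X=\emptyset$ and $A$ meets every $[p]_M$, whence $\Gen_n(M)\subseteq A$ and $X$ is $\Hcal_n$-meager.

Thus every set either contains a member of $\Hcal_n$ or is $\Hcal_n$-meager.
For any $X$, the set $X\setminus B(X)$ contains no member of $\Hcal_n$.
It is therefore $\Hcal_n$-meager, and $X$ is $\Hcal_n$-measurable.
The rest follows from Theorem \ref{main}.
\end{proof}

\section{The strength of \texorpdfstring{$(\dagger)$}{(dagger)}}
\label{Sect:strength}

\begin{thm}[ZF+DC]\label{strength}
The following are equivalent.
\begin{enumerate}
\item $\omega_1^{L[r]}<\omega_1$ for every real $r$.
\item $(\dagger)$: for all $n$, every $\PCA$-subset of $\Omega^{[n]}$ is $\Hcal_n$-measurable.
\item For all $n$, every $c:\Omega^n\to\omega$ whose fibers lie in the $\sigma$-algebra generated by the $\PCA$-sets has a continuous witness.
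\item The characteristic function of every $\PCA$-subset of $\Omega^2$ has a Borel witness.
\end{enumerate}
\end{thm}

Brendle and L\"owe \cite{BL} proved that (1) is equivalent to the case $n=1$ of (2).
If (1) holds, then $\omega_1$ is inaccessible in every $L[r]$, so (2) follows from Shoenfield absoluteness and Lemma \ref{inner}.
Theorem \ref{main} shows that (2) implies (3), which trivially implies (4).
The rest of this section proves that (4) implies (1).
The plan comes from the analysis of Hechler reals in \cite{BJS,BL}: a pair will guess reals, and we color it according to the first real of $L[r]$ that it misses.
The difficulty is that an arbitrary Borel witness need not produce Hechler generic reals.

Let $\Lambda$ be a countably infinite set.
A \emph{Laver tree} on $\Lambda$ is a tree with a stem, such that every node extending the stem has infinitely many immediate successors.
A set $B\subseteq\Lambda^\omega$ is \emph{strongly dominating} if for every $\phi:\Lambda^{<\omega}\to[\Lambda]^{<\omega}$ there is an $e\in B$ with $e(m)\notin\phi(e\res m)$ for all but finitely many $m$.
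We use the theorem of Goldstern, Repick\'y, Shelah, and Spinas \cite{GRSS} (see also \cite{Mil}) that every strongly dominating Borel set contains all branches of some Laver tree.

For $y\in\Omega$ define $\tilde y\in\Omega$ by $\tilde y(0)=y(0)$ and $\tilde y(m+1)=y(\tilde y(m)+1)$.

\begin{lem}\label{laver}
Let $\ell:\Lambda\to\omega$ be finite-to-one and let $B\subseteq\Lambda^\omega$ be Borel.
If $\{y\in\Omega\mid\tilde y=\ell\circ e\text{ for some }e\in B\}$ is $\leq^*$-cofinal, then $B$ contains all branches of some Laver tree.
\end{lem}

\begin{proof}
Let $\phi$ be given.
For each $i$, there are only finitely many $t\in\Lambda^{<\omega}$ such that $\ell\circ t$ is strictly increasing with values below $i$.
Choose $b\in\Omega$ such that $b(i)>\ell(\lambda)$ for all such $t$ and all $\lambda\in\phi(t)$.
If $y\geq^*b$ and $\tilde y=\ell\circ e$, then for all large $m$ we have $\ell(e(m+1))\geq b(\tilde y(m)+1)$, and hence $e(m+1)\notin\phi(e\res(m+1))$.
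So $B$ is strongly dominating.
\end{proof}

List the finite square $0$--$1$ matrices as $g_a$, for $a\in\omega$, in order of nondecreasing size.
Let $h(N)$ be the least $a$ such that $g_a$ has size at least $N$.
Let $g_a(j)\in2^\omega$ be the $j$th row of $g_a$, where missing entries are taken to be $0$.
For $u,y\in\Omega$ and $m\in\omega$, put
\begin{align*}
a_m(u,y)&=\big|\{j\mid\tilde u(j)\leq\tilde y\big(h(\tilde y(m))+m\big)\}\big|,\\
S_m(u,y)&=\{g_{a_m(u,y)}(j)\res\tilde y(m)\mid j<m\}.
\end{align*}
Say that $(u,y)$ \emph{guesses} $w\in2^\omega$ if $w\res\tilde y(m)\in S_m(u,y)$ for infinitely many $m$.
This is a Borel relation.

Fix arithmetically definable surjections $\xi\mapsto x^\xi$ and $\xi\mapsto\sigma^\xi$ from $2^\omega$ onto $\Omega$ and onto $\Omega\bb{2}$.
Let $\Lambda$ be the set of triples $(N,S,\varepsilon)$ with $N\in\omega$, $S\subseteq2^N$, and $\varepsilon<2$.
For a Borel $2$-cofinal $F$ and $z\in(2^\omega)^\omega$, let $B(F,z)\subseteq\Lambda^\omega$ consist of the sequences
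\[
\big((\tilde y(m),S_m(u,y),\xi(m))\big)_{m\in\omega}
\]
such that $\xi\in2^\omega$ and the pair $(u,y)=F^*(\sigma^\xi)$ guesses every $z_j$.
Since such a sequence displays $\xi$, the set $B(F,z)$ is Borel, uniformly in $z$ and a code for $F$.

\begin{lem}\label{steer}
$B(F,z)$ contains all branches of some Laver tree.
\end{lem}

\begin{proof}
Fix $b\in\Omega$.
By Lemma \ref{laver}, it suffices to find a pair $(u,y)$ in the range of $F^*$ which guesses every $z_j$ and has $y\geq^*b$.
Call $a\in\omega$ \emph{correct} if $g_a$ is an upper left corner of the infinite matrix $z$.
Infinitely many numbers are correct.

Consider the Borel set of sequences $((\tilde u(m),\xi(m)))_{m\in\omega}$ with $x^\xi\geq^*b$ and $u=F(x^\xi)$.
By Lemma \ref{laver}, it contains all branches of a Laver tree on $\omega\times2$.
Build two branches of this tree, starting from the stem, by extending them in turn.
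At each turn, add a nonempty block which brings the branch to a correct length, and in which all first coordinates exceed those used so far on either branch.
We obtain $x,x'\geq^*b$ and $u=F(x)$, $u'=F(x')$ such that for all large $t$, at least one of the numbers
\[
|\{j\mid\tilde u(j)\leq t\}|,\qquad|\{j\mid\tilde u'(j)\leq t\}|
\]
is correct.
Indeed, from the start of any block after the first until the start of the next block, the count for the other branch rests at a correct length.

Let $y=F(x,x')$.
Both $(u,y)$ and $(u',y)$ are in the range of $F^*$, and $y$ is $\leq^*$-above $u$, $u'$, and $b$.
Choose $k\geq u(0),u'(0)$ with $u,u'\leq^ky$.
Induction on $j$ gives $\tilde u(j),\tilde u'(j)\leq\tilde y(j+k)$.
So for $m\geq k$, both $a_m(u,y)$ and $a_m(u',y)$ exceed $h(\tilde y(m))$, and they index matrices of size at least $\tilde y(m)\geq m$.
For all large $m$, one of these two indices is correct, and then the corresponding set $S_m$ is $\{z_j\res\tilde y(m)\mid j<m\}$.
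This happens infinitely often for one of the two pairs, and that pair guesses every $z_j$.
\end{proof}

\begin{proof}[Proof that (4) implies (1)]
Suppose that $\omega_1^{L[r]}=\omega_1$, and let $(w_\alpha)_{\alpha<\omega_1}$ list $2^\omega\cap L[r]$ in the canonical order.
There is a $j$ such that $\{\alpha\mid w_\alpha(j)=0\}$ and its complement are both stationary, since otherwise $w_\alpha$ would be constant on a club.
Let $Z$ be the set of pairs $(u,y)$ which fail to guess some $w_\alpha$, and for which the first such $w_\alpha$ has $w_\alpha(j)=0$.
The canonical well-order is a good $\Sigma^1_2(r)$ well-order, so $Z$ is $\PCA$.

Let $F$ be a Borel $2$-cofinal function with code $f$.
We show that for club many $\delta$, some pair in the range of $F^*$ guesses every $w_\beta$ with $\beta<\delta$ and does not guess $w_\delta$.
It follows that this range meets both $Z$ and its complement, so that (4) fails.

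Take $\theta>\omega_1$ such that $L_\theta[r,f]$ satisfies a sufficiently large finite fragment of ZFC.
Club many $\delta$ have the form $N\cap\omega_1$, for a countable $N\prec L_\theta[r,f]$ containing $r$, $f$, and $(w_\alpha)_{\alpha<\omega_1}$.
The transitive collapse $M$ of such an $N$ contains $f$ and $(w_\beta)_{\beta<\delta}$, but not $w_\delta$.
Choose an $M$-generic $G\subseteq\Coll(\omega,\delta)$ with $w_\delta\notin M[G]$; of two mutually generic filters, at least one will do.
Let $z\in M[G]$ enumerate $\{w_\beta\mid\beta<\delta\}$.
By $\mathbf{\Pi}^1_1$ absoluteness, $f$ codes a $2$-cofinal function in $M[G]$.
Lemma \ref{steer}, applied there, gives a Laver tree $T\in M[G]$ all of whose branches are in $B(F,z)$.
This is again a $\mathbf{\Pi}^1_1$ statement, so it is true in $V$.

For a node $t\in T$ extending the stem, let $E_t$ be the set of $w\in2^\omega$ such that $w\res N\in S$ for every immediate successor $t^\frown(N,S,\varepsilon)$ of $t$ in $T$.
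Among these successors, $N$ is unbounded and $|S|\leq|t|$.
Hence $|E_t|\leq|t|$.
The members of a finite $\Pi^0_1(T)$ subset of $2^\omega$ are computable from $T$, so $E_t\subseteq M[G]$ and $w_\delta\notin E_t$.
We can therefore choose a branch of $T$ each of whose entries $(N,S,\varepsilon)$ beyond the stem has $w_\delta\res N\notin S$.
This branch is in $B(F,z)$, and it provides the required pair.
\end{proof}

Together with Corollary \ref{cor:Solovay}, this gives the following.

\begin{cor}
Over ZF+DC, the statement ``for all $n$, every $c:\Omega^n\to\omega$ has a continuous witness'' has exactly the consistency strength of ZFC with an inaccessible cardinal.
\end{cor}

\section{The Baire property and the additivity of \texorpdfstring{${\lim}^n$}{limn} for \texorpdfstring{$\Omega$}{Omega}-systems}
\label{Sect:lim}

An \emph{$\Omega$-system} consists of towers of abelian groups $\Gbf_i=(G_{i,m})_{m\in\omega}$, for $i\in\omega$.
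We do not require the groups to be finitely generated.
It determines an inverse system $\Gbf$ over $(\Omega,\leq)$ with terms $G_x=\bigoplus_iG_{i,x(i)}$.
All bonding maps will be written $\pi$.
As usual, ${\lim}^n\Gbf$ and ${\lim}^n\Gbf_i$ are the cohomology groups of the complexes
\[
C^n(\Gbf)=\prod_{\xbf\in\Omega^{n+1}}G_{\bigwedge\xbf},\qquad C^n(\Gbf_i)=\prod_{\mbf\in\omega^{n+1}}G_{i,\min\mbf},
\]
with $d\Phi(\xbf)=\sum_l(-1)^l\pi\Phi(\xbf^l)$ and $C^{-1}=0$.
(The alternating cochains used in \cite{BBMT} give the same cohomology. The standard homotopy equivalence needs only a linear order on the index set, so it uses no choice.)
Define a chain map $\iota:\bigoplus_iC^\bullet(\Gbf_i)\to C^\bullet(\Gbf)$ by
\[
(\iota\Theta)(\xbf)(i)=\Theta_i(x_0(i),\dots,x_n(i)).
\]
\emph{Additivity} is the statement that $\iota$ induces an isomorphism $\bigoplus_i{\lim}^n\Gbf_i\to{\lim}^n\Gbf$.

The induced map is always injective.
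Indeed, suppose that $\iota\Theta=d\Psi$, and evaluate the $i$th coordinate of this equation on the functions $l\mapsto m+l$, for $m\in\omega$.
This shows that $\mbf\mapsto\pi\Theta_i(m_0+i,\dots,m_n+i)$ is a coboundary.
That cocycle is cohomologous to $\Theta_i$, by the prism operator $\mbf\mapsto\sum_l(-1)^l(m_0,\dots,m_l,m_l+i,m_{l+1}+i,\dots)$.

\subsection*{A partition theorem with two witnesses}
A comeager subset of $\Omega$ need not be cofinal, but the joins of pairs of its elements are cofinal.
We need a continuous, parametrized form of this familiar fact.
The use of Cohen reals as a base for trivializations goes back to \cite{BHL} and \cite{Ban}, where trivializations are propagated from a large set of mutually generic reals.

\begin{lem}\label{select}
Let $Y=\Omega^l$, let $s\in\Sigma$, and let $b:Y\to\Omega$ be continuous.
Let $U\subseteq Y\times\Omega$ be a $G_\delta$ set all of whose sections $U_y$ are dense in $[s]$, and let $W\subseteq Y\times\Omega$ be comeager.
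There are continuous $f^0,f^1:Y\to[s]$ such that, for both $\varepsilon<2$:
\begin{enumerate}
\item $b(y)\leq^{|s|}f^0(y)\vee f^1(y)$ and $(y,f^\varepsilon(y))\in U$ for all $y$;
\item $(y,f^\varepsilon(y))\in W$ for comeager many $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $U=\bigcap_mU_m$ and $W\supseteq\bigcap_mW_m$ with decreasing sequences of open sets, each $W_m$ being dense.
We build locally constant maps $t^0_m,t^1_m:Y\to\Sigma$ with $|t^0_m(y)|=|t^1_m(y)|$, starting from the constant value $s$.

At stage $m$, let $\varepsilon$ be the parity of $m$.
Partition $Y$ into nonempty clopen pieces of diameter less than $2^{-m}$ on which $t^\varepsilon_m$ is constant.
In each piece, choose a nonempty basic clopen set $V$ and an extension $t$ of the value of $t^\varepsilon_m$ such that $V\times[t]\subseteq W_m$, and replace that value by $t$ on $V$.
Then, for each $y$, take the first basic clopen box $V'\times[t']\subseteq U_m$ such that $y\in V'$ and $t'$ properly extends the current value.
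There is one because $U_y$ is dense in $[s]$, and it depends on $y$ in a locally constant way.
Put $t^\varepsilon_{m+1}(y)=t'$.
Extend $t^{1-\varepsilon}_m(y)$ to the same length, using the least possible entries which are at least those of $b(y)$.

Let $f^\varepsilon(y)=\bigcup_mt^\varepsilon_m(y)$.
These maps are continuous and satisfy (1).
For each $j$, the set of $y$ with $(y,f^\varepsilon(y))\in W_j$ is open.
It meets every piece used at a stage $m\geq j$ of parity $\varepsilon$, so it is dense.
This gives (2).
\end{proof}

\begin{prop}\label{split}
Let $C\subseteq\Omega^{n+1}$ be comeager in a box $\prod_{j\leq n}[s_j]$, let $k\geq\max_j|s_j|$, and let $E\subseteq\Omega^{n+1}$ be comeager.
There are continuous $F^0,F^1:\Omega^{\leq n+1}\to\Omega$ such that:
\begin{enumerate}
\item $x_0\leq^kF^0(\xbf)\vee F^1(\xbf)$ for all $\xbf$;
\item $(F^{\varepsilon_1}(\sigma_1),\dots,F^{\varepsilon_{n+1}}(\sigma_{n+1}))\in C$ for all flags $\sigma$ and all $\varepsilon_1,\dots,\varepsilon_{n+1}<2$;
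\item for comeager many $\xbf\in\Omega^n$, the set $E$ contains every tuple
\[
\sigma_j{}^\frown\big(F^{\varepsilon_j}(\sigma_j),\dots,F^{\varepsilon_n}(\sigma_n)\big)
\]
with $1\leq j\leq n$, $\sigma_j\trl\dots\trl\sigma_n=\xbf$, and $\varepsilon_l<2$, $\sigma_l\in\Omega^l$ for each $l$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C_{n+1}\subseteq C$ be a dense $G_\delta$ subset of the box.
Going downward, let $C_l$ be the set of $\ubf\in\prod_{j<l}[s_j]$ such that $(C_{l+1})_\ubf$ is dense in $[s_l]$.
By the Kuratowski--Ulam theorem, $C_l$ is a dense $G_\delta$ subset of $\prod_{j<l}[s_j]$; in particular $C_0=\{\emptyset\}$.
Define dense $G_\delta$ sets $E_l\subseteq\Omega^l$ from $E$ in the same way.
We define $F^0$ and $F^1$ on $\Omega^l$ by recursion, maintaining (1), statement (2) for flags of length $l$ with $C_l$ in place of $C$, and, if $l\leq n$, statement (3) for $\xbf\in\Omega^l$ with $E_{l+1}$ in place of $E$.

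For $\xbf\in\Omega^l$, consider the tuples $\ubf=(F^{\varepsilon_1}(\sigma_1),\dots,F^{\varepsilon_{l-1}}(\sigma_{l-1}))$ arising from flags which end in $\xbf$.
They are given by finitely many continuous functions of $\xbf$, and they lie in $C_{l-1}$.
So the set $U$ of pairs $(\xbf,v)$ such that $\ubf^\frown v\in C_l$ for all these $\ubf$ is $G_\delta$, and its sections are dense in $[s_{l-1}]$.

If $l\leq n$, consider also $\xbf$ itself and the tuples $\sigma_j{}^\frown(F^{\varepsilon_j}(\sigma_j),\dots,F^{\varepsilon_{l-1}}(\sigma_{l-1}))$ with $\sigma_j\trl\dots\trl\sigma_{l-1}\trl\xbf$.
For comeager many $\xbf$ these all lie in $E_l$, by the induction hypothesis and because preimages of comeager sets under coordinate projections are comeager.
Let $W$ be the $G_\delta$ set of pairs $(\xbf,v)$ such that appending $v$ to any of these tuples gives a member of $E_{l+1}$.
It is comeager by the Kuratowski--Ulam theorem.
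If $l=n+1$, let $W=\Omega^l\times\Omega$.
Now apply Lemma \ref{select} with $s=s_{l-1}$ and $b(\xbf)=x_0$.
\end{proof}

\subsection*{Trivializing cocycles}
Call a pointclass $\Gamma$ \emph{suitable} if either it is the class of all sets with the Baire property, or it is a class of sets with the Baire property which contains the open sets and is closed under continuous preimages, finite intersections, and countable unions.
Examples are each class $\mathbf{\Sigma}^0_\alpha$, the Borel sets, and, in ZFC, the universally Baire sets.
When the groups $G_{i,m}$ are countable, a cochain $\Phi$ is \emph{$\Gamma$-measurable} if each map $\xbf\mapsto\Phi(\xbf)(i)$ into the discrete set $\bigsqcup_mG_{i,m}$ is $\Gamma$-measurable.
For suitable $\Gamma$, these cochains form a subcomplex which contains the image of $\iota$.

For any cochain $\Phi$, let $c_\Phi(\xbf)$ be the least $k$ such that $\Phi(\xbf)(i)=0$ for all $i\geq k$.
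If $\Phi$ is $\Gamma$-measurable for a suitable $\Gamma$, then $c_\Phi$ has the Baire property.

\begin{thm}\label{cocycle}
Let $\Gbf$ be an $\Omega$-system and let $\Phi\in C^n(\Gbf)$ be a cocycle such that $c_\Phi$ has the Baire property.
Then $\Phi=\iota\Theta+d\Psi$ for some cocycle $\Theta\in\bigoplus_iC^n(\Gbf_i)$ and some $\Psi\in C^{n-1}(\Gbf)$.
If the groups $G_{i,m}$ are countable and $\Phi$ is $\Gamma$-measurable for a suitable $\Gamma$, then $\Psi$ can be taken to be $\Gamma$-measurable.
\end{thm}

\begin{proof}
We begin with the subdivision operators which underlie \cite{BLH} and \cite[Theorem 7.5]{BBMT}.
Let $\Zbb[\Omega^q]$ be the free abelian group on $\Omega^q$, for $q\geq0$, with $\partial\xbf=\sum_l(-1)^l\xbf^l$.
For $y\in\Omega$, define $K_y\xbf=(-1)^q\,\xbf^\frown y$ on $\Omega^q$ and extend linearly.
Then $\partial K_y+K_y\partial=\mathrm{id}$.
Given any function $F:\Omega^{\leq n+1}\to\Omega$, define homomorphisms $S$ and $T$ by $S\emptyset=\emptyset$, $T\emptyset=0$, and
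\[
S\xbf=K_{F(\xbf)}S\partial\xbf,\qquad T\xbf=K_{F(\xbf)}(\xbf-T\partial\xbf).
\]
Induction on length gives
\begin{equation}\label{homotopy}
\partial S=S\partial,\qquad\partial T+T\partial=\mathrm{id}-S.
\end{equation}
Indeed, with $K=K_{F(\xbf)}$, we have $\partial S\xbf=S\partial\xbf-K\partial S\partial\xbf=S\partial\xbf$ and
\[
\partial T\xbf=\xbf-T\partial\xbf-K(\partial\xbf-\partial T\partial\xbf)=\xbf-T\partial\xbf-KS\partial\xbf.
\]
For $\xbf\in\Omega^q$, the chain $S\xbf$ is a signed sum of tuples $F^*(\sigma)$ for flags $\sigma$ ending in $\xbf$.
The chain $T\xbf$ is a signed sum of tuples
\begin{equation}\label{terms}
\sigma_j{}^\frown(F(\sigma_j),\dots,F(\sigma_q)),\qquad\sigma_j\trl\dots\trl\sigma_q=\xbf,\quad\sigma_l\in\Omega^l.
\end{equation}
The signs and the patterns of subsequences do not depend on $\xbf$ or $F$.

We will use a different $F$ for each coordinate $i$.
By the Baire category theorem, there is a $k$ such that $C=\{\xbf\mid c_\Phi(\xbf)\leq k\}$ is comeager in some box $\prod_{j\leq n}[s_j]$, and we may assume that $k\geq\max_j|s_j|$.
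If the groups are countable and $\Phi$ has the Baire property, let $E$ be a dense $G_\delta$ set on which all coordinates of $\Phi$ are continuous; otherwise let $E=\Omega^{n+1}$.
Take $F^0$ and $F^1$ from Proposition \ref{split}.
Also choose $z_{q,m}\in\Omega$ with $z_{q,m}(0)\geq m$, for $q\geq1$ and $m\in\omega$, such that all the sets
\begin{equation}\label{zs}
\{\ubf\in\Omega^j\mid\ubf^\frown(z_{j,m_j},\dots,z_{n,m_n})\in E\}\qquad(1\leq j\leq n;\ m_j,\dots,m_n\in\omega)
\end{equation}
are comeager.
By the Kuratowski--Ulam theorem, comeager many choices of the family $(z_{q,m})$ have this property.
For $\xbf\in\Omega^q$, put
\[
F_i(\xbf)=\begin{cases}
z_{q,x_0(i)}&\text{if }i<k,\\
F^0(\xbf)&\text{if }i\geq k\text{ and }F^0(\xbf)(i)\geq x_0(i),\\
F^1(\xbf)&\text{otherwise.}
\end{cases}
\]
In all cases $F_i(\xbf)(i)\geq x_0(i)$.
Let $S_i$ and $T_i$ be the operators obtained from $F_i$.
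Every entry $v$ of a tuple occurring in $S_i\xbf$ or $T_i\xbf$ then satisfies $v(i)\geq(\bigwedge\xbf)(i)$.

For a tuple $\ubf\in\Omega^{n+1}$ all of whose entries $v$ have $v(i)\geq m$, let $\langle\ubf\rangle_{i,m}$ be the image of $\Phi(\ubf)(i)$ in $G_{i,m}$, and extend this linearly to chains of such tuples.
Since $\Phi$ is a cocycle, $\langle\partial a\rangle_{i,m}=0$ for every chain $a\in\Zbb[\Omega^{n+2}]$ whose entries obey the same bound.
For $\xbf\in\Omega^n$ define
\[
\Psi(\xbf)(i)=\langle T_i\xbf\rangle_{i,(\bigwedge\xbf)(i)},
\]
with $\Psi=0$ if $n=0$.
For a fixed $\xbf$, only finitely many tuples occur in the chains $T_i\xbf$ as $i$ varies, because $F_i$ agrees with $F^0$ or $F^1$ at each argument when $i\geq k$.
The value of $\Phi$ at each of these tuples has finite support.
So $\Psi(\xbf)$ has finite support, and $\Psi\in C^{n-1}(\Gbf)$.

Let $\xbf\in\Omega^{n+1}$ and $m=(\bigwedge\xbf)(i)$.
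By (\ref{homotopy}),
\[
(\Phi-d\Psi)(\xbf)(i)=\langle\xbf-T_i\partial\xbf\rangle_{i,m}=\langle S_i\xbf+\partial T_i\xbf\rangle_{i,m}=\langle S_i\xbf\rangle_{i,m}.
\]
If $i\geq k$, this is $0$, since all tuples in $S_i\xbf$ lie in $C$; put $\Theta_i=0$.
If $i<k$, then $S_i\xbf=S'(x_0(i),\dots,x_n(i))$, where $S':\Zbb[\omega^q]\to\Zbb[\Omega^q]$ is defined for all $q$ by $S'\emptyset=\emptyset$ and $S'\mbf=K_{z_{q,m_0}}S'\partial\mbf$.
As above, $S'$ commutes with $\partial$.
So $\Theta_i(\mbf)=\langle S'\mbf\rangle_{i,\min\mbf}$ defines a cocycle of $\Gbf_i$, and $\Phi-d\Psi=\iota\Theta$.

It remains to check measurability.
Fix $i$.
The choice of case in the definition of $F_i$, and the number $x_0(i)$, are locally constant.
So $\Omega^n$ has a countable clopen partition on each piece of which $\Psi(\xbf)(i)$ is a fixed signed sum of images of values $\Phi(f(\xbf))(i)$.
Here each $f$ is a continuous map of the form (\ref{terms}), with every occurrence of $F$ replaced by $F^0$, by $F^1$, or by a constant $z_{q,m}$.
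If $\Gamma$ is closed under continuous preimages, it follows that $\Psi$ is $\Gamma$-measurable.
If $\Gamma$ is the class of sets with the Baire property, then each $f^{-1}(E)$ is comeager, by Proposition \ref{split}(3) when $i\geq k$ and by (\ref{zs}) when $i<k$.
So $\xbf\mapsto\Psi(\xbf)(i)$ is continuous on a comeager set.
\end{proof}

\begin{cor}\label{cor:BP}
If every set of reals has the Baire property, then ${\lim}^n$ is additive for all $\Omega$-systems and all $n$.
In particular, this holds under AD.
If ZFC is consistent, then so is ZFC together with the statements that additivity holds in $L(\Rbb)$ and that $L$ has no inaccessible cardinal.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{cocycle} and the injectivity noted above, and AD implies its hypothesis.
Shelah \cite[\S7]{She} showed, with no large cardinal assumption, that $L$ has a generic extension in which every set of reals definable from reals and ordinals has the Baire property.
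Apply this to a model of $V=L$ with no inaccessible cardinal.
\end{proof}

Write ${\lim}^n_\Gamma\Gbf$ for the cohomology of the complex of $\Gamma$-measurable cochains.

\begin{cor}\label{cor:Gamma}
For every $\Omega$-system of countable groups and every suitable $\Gamma$, the map $\iota$ induces an isomorphism $\bigoplus_i{\lim}^n\Gbf_i\cong{\lim}^n_\Gamma\Gbf$.
A class in ${\lim}^n\Gbf$ comes from $\bigoplus_i{\lim}^n\Gbf_i$ if and only if it has a representative with the Baire property.
\end{cor}

This is immediate from Theorem \ref{cocycle} and injectivity.
In ZFC, a termwise short exact sequence of such systems gives a short exact sequence of complexes of $\Gamma$-measurable cochains, since cochains can be lifted by set-theoretic sections sending $0$ to $0$.
So the ${\lim}^n_\Gamma$ form a connected sequence of functors, as anticipated in the conclusion of \cite{BBMT}.

We finally return to coherent families.
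For $\xbf\in\Omega^n$ let $I(\xbf)=\{(i,j)\mid j\leq(\bigwedge\xbf)(i)\}$, and let $I(\emptyset)=\omega^2$.
For $n\geq1$, a family $\Phi$ of functions $\Phi(\xbf):I(\xbf)\to\Zbb$, for $\xbf\in\Omega^n$, is \emph{$n$-coherent} if $d\Phi(\xbf)=\sum_l(-1)^l\Phi(\xbf^l)\res I(\xbf)$ has finite support for all $\xbf\in\Omega^{n+1}$.
A \emph{trivialization} of $\Phi$ is a family $\psi$ of the same kind, indexed by $\Omega^{n-1}$, such that $\Phi(\xbf)-d\psi(\xbf)$ always has finite support.
Extending functions by $0$, we view these families as maps into $\Zbb^{\omega\times\omega}$.
If $\Phi$ is $n$-coherent, then $d\Phi$ is an $n$-cocycle of the $\Omega$-system $\Abf$ with groups $A_{i,m}=\Zbb^{m+1}$ and the coordinate projections as bonding maps.

\begin{cor}\label{cor:coherent}
Let $\Phi$ be an $n$-coherent family.
If $c_{d\Phi}$ has the Baire property, then $\Phi$ is trivial.
If $\Phi$ is $\Gamma$-measurable for a suitable $\Gamma$, then it has a $\Gamma$-measurable trivialization.
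In particular, every analytic $n$-coherent family has a Borel trivialization.
\end{cor}

\begin{proof}
Apply Theorem \ref{cocycle} to $d\Phi$.
This gives a family $\Psi$ of finitely supported functions and a $k$ such that $\Xi=\Phi-\Psi$ satisfies $d\Xi(\xbf)(i,j)=0$ whenever $i\geq k$.
Choose $v_j\in\Omega$ with $v_j(0)\geq j$.
For $\ybf\in\Omega^{n-1}$ and $(i,j)\in I(\ybf)$, put $\psi(\ybf)(i,j)=\Xi(v_j,\ybf)(i,j)$.
For $\xbf\in\Omega^n$ and $(i,j)\in I(\xbf)$ with $i\geq k$, we have
\[
0=d\Xi(v_j,\xbf)(i,j)=\Xi(\xbf)(i,j)-d\psi(\xbf)(i,j).
\]
The first $k$ columns of $I(\xbf)$ are finite, so $\psi$ trivializes $\Phi$.

If $\Phi$ is $\Gamma$-measurable, then so are $d\Phi$, $\Psi$, and $\Xi$.
So is $\psi$ when $\Gamma$ is closed under continuous preimages.
When $\Gamma$ is the class of sets with the Baire property, use the Kuratowski--Ulam theorem to choose each $v_j$ so that $\Xi(v_j,\cdot)$ has the Baire property.
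For the last assertion, recall that a function on $\Omega^n$ with analytic graph is Borel.
\end{proof}

The proofs of \cite[Corollaries 5.4 and 5.5]{BBMT} start from the fact that the coloring which records $d\Phi$ is analytic or universally Baire.
The first hypothesis of Corollary \ref{cor:coherent} is weaker than either.

\begin{rem}
Category cannot be replaced by measure.
Assume ZFC and CH, and take a nontrivial $1$-coherent family $\Phi$ \cite{MP} and a $\leq^*$-increasing cofinal sequence $(f_\alpha)_{\alpha<\omega_1}$.
Replace $\Phi(x)$ by $\Phi(f_\alpha)\res I(x)$, where $\alpha$ is least with $x\leq^*f_\alpha$.
Each function changes in only finitely many places, so the new family is coherent and nontrivial.
It is Borel on each set $\{x\mid x\leq^*f_\alpha\}$, and every finite Borel measure concentrates on one of these sets.
So it is universally measurable.
\end{rem}

\section{Conclusion}

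In the choiceless setting, the additivity of ${\lim}^n$ has no large cardinal strength, while the partition hypotheses with continuous witnesses have exactly the strength of an inaccessible cardinal.
The proof of the lower bound uses the definability of the witness, and we do not know what happens without it.

\begin{question}
Is an inaccessible cardinal needed for the consistency of ZF+DC together with $\PH_n$ for all $n$?
\end{question}

Corollary \ref{cor:coherent} covers families which are measurable with respect to the universally Baire sets.
In the absence of large cardinals, having a universally Baire graph is a weaker condition on a function.

\begin{question}
Does ZFC prove that every $n$-coherent family with a universally Baire graph is trivial?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ban} N.~Bannister. {\em Additivity of derived limits in the Cohen model}, arXiv:2302.07222.

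\bibitem{BBM} N.~Bannister, J.~Bergfalk, J.~T.~Moore. {\em On the additivity of strong homology for locally compact separable metric spaces}, arXiv:2008.13089.

\bibitem{BBMT} N.~Bannister, J.~Bergfalk, J.~T.~Moore, S.~Todorcevic. {\em A descriptive approach to higher derived limits}, arXiv:2203.00165.

\bibitem{BD} J.~E.~Baumgartner, P.~Dordal. {\em Adjoining dominating functions}, J. Symbolic Logic 50 (1985), 94--101.

\bibitem{BHL} J.~Bergfalk, M.~Hru\v{s}\'ak, C.~Lambie-Hanson. {\em Simultaneously vanishing higher derived limits without large cardinals}, J. Math. Log. 23 (2023), 2250019.

\bibitem{BLH} J.~Bergfalk, C.~Lambie-Hanson. {\em Simultaneously vanishing higher derived limits}, Forum Math. Pi 9 (2021), e4.

\bibitem{BJS} J.~Brendle, H.~Judah, S.~Shelah. {\em Combinatorial properties of Hechler forcing}, Ann. Pure Appl. Logic 58 (1992), 185--199.

\bibitem{BL} J.~Brendle, B.~L\"owe. {\em Solovay-type characterizations for forcing-algebras}, J. Symbolic Logic 64 (1999), 1307--1323.

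\bibitem{DSV} A.~Dow, P.~Simon, J.~Vaughan. {\em Strong homology and the proper forcing axiom}, Proc. Amer. Math. Soc. 106 (1989), 821--828.

\bibitem{EH} M.~Eskew, Y.~Hayut. {\em Dense ideals}, arXiv:2410.14359.

\bibitem{FMW} Q.~Feng, M.~Magidor, H.~Woodin. {\em Universally Baire sets of reals}, in Set theory of the continuum, Math. Sci. Res. Inst. Publ. 26, Springer, 1992, 203--242.

\bibitem{GRSS} M.~Goldstern, M.~Repick\'y, S.~Shelah, O.~Spinas. {\em On tree ideals}, Proc. Amer. Math. Soc. 123 (1995), 1573--1581.

\bibitem{Ike} D.~Ikegami. {\em $I$-regularity, determinacy, and $\infty$-Borel sets of reals}, preprint, 2021.

\bibitem{JS} H.~Judah, S.~Shelah. {\em Souslin forcing}, J. Symbolic Logic 53 (1988), 1188--1207.

\bibitem{Kan} A.~Kanamori. {\em The higher infinite}. Springer, 1994.

\bibitem{Kec} A.~Kechris. {\em Classical descriptive set theory}. Graduate Texts in Mathematics 156, Springer, 1995.

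\bibitem{Li} X.~Li. {\em Stationary common-neighborhood properties and partition hypotheses}, arXiv:2609.25092.

\bibitem{MP} S.~Marde\v{s}i\'c, A.~V.~Prasolov. {\em Strong homology is not additive}, Trans. Amer. Math. Soc. 307 (1988), 725--744.

\bibitem{Mil} A.~W.~Miller. {\em Hechler and Laver trees}, arXiv:1204.5198.

\bibitem{She} S.~Shelah. {\em Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984), 1--47.

\bibitem{Sol} R.~M.~Solovay. {\em A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) 92 (1970), 1--56.

\bibitem{To98} S.~Todorcevic. {\em The first derived limit and compactly $F_\sigma$ sets}, J. Math. Soc. Japan 50 (1998), 831--836.

\bibitem{Zap} J.~Zapletal. {\em Forcing idealized}. Cambridge Tracts in Mathematics 174, Cambridge University Press, 2008.

\end{thebibliography}
\end{document}
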